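\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=5.5ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}
\newcommand{\cc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Invariant means and the density character]{Invariant means on groups as large as the density character detect complementability in the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space and let $G$ be any amenable group with $|G|\geqslant\dens X$. We prove that $X$ is $1$-complemented in $X^{**}$ if and only if there is an $X$-valued invariant mean of norm one on $G$. If also $|G|\geqslant 2^{\aleph_0}$, then $X$ is complemented in $X^{**}$ if and only if there is an $X$-valued invariant mean on $G$; for instance, $G$ may be the additive group of $X$ itself. The bound $\dens X$ is optimal at every uncountable density. Earlier theorems of Goucher and Kania and of {\L}ukasik required commutative (semi)groups of rank $|X^{**}|$ and $\dens X^{**}$, respectively. The question of Goucher and Kania about separable spaces and countable groups is answered affirmatively under the Continuum Hypothesis, and in ZFC for means of norm one and for spaces with the Radon--Nikod\'ym property or a separable dual. We also show that the existence of a vector-valued invariant mean on an amenable group depends only on the cardinality of the group.
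\end{abstract}
\maketitle

\section{Introduction and the main results}

We regard a real or complex Banach space $X$ as a subspace of $X^{**}$, and call it \emph{$\lambda$-complemented} there if it is the range of a projection of norm at most $\lambda$. Such a projection allows one to average bounded $X$-valued functions without leaving $X$. This paper determines how much averaging is needed to recover a projection.

Let $S$ be a semigroup and $\lambda\geqslant1$. For $f\in\ell_\infty(S,X)$ and $s,t\in S$, put ${}_sf(t)=f(st)$ and $f_s(t)=f(ts)$. An \emph{$X$-valued invariant $\lambda$-mean} on $S$ is a linear operator $M\colon\ell_\infty(S,X)\to X$ with $\|M\|\leqslant\lambda$ such that
\[
M(x\one_S)=x,\qquad M({}_sf)=M(f_s)=M(f)
\]
for all $x\in X$, $s\in S$ and $f\in\ell_\infty(S,X)$. The semigroup is \emph{amenable} if it carries a scalar-valued invariant $1$-mean. If $X$ is $\lambda$-complemented in $X^{**}$, then every amenable semigroup carries an $X$-valued invariant $\lambda$-mean: average in the weak* sense in $X^{**}$ and project.

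Converses were obtained by Bustos Domecq \cite{BD} and Kania \cite{Ka}, using an idempotent semigroup of cardinality $|X^{**}|$. Goucher and Kania \cite[Theorem A]{GK} showed that a $\lambda$-mean on the free Abelian group of rank $|X^{**}|$, or on the additive group of $X^{**}$, makes $X$ $\lambda$-complemented in $X^{**}$. The strongest subsequent result known to us is due to {\L}ukasik \cite{Lu}: complementability is detected by any torsion-free commutative cancellative semigroup of torsion-free rank $\dens X^{**}$, where $\dens$ denotes the density character. Already for $X=\ell_1$ all these semigroups have cardinality $2^{\cc}$, where $\cc=2^{\aleph_0}$. On the other hand, for separable spaces with the Metric Approximation Property, a $1$-mean on $\N$ is known to suffice (see \cite{GP} and the discussion in \cite{GK}). This led to the following question, raised at the end of \cite{GK}.

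\begin{quote}
\emph{If a separable Banach space has an invariant mean on some countably infinite amenable group, must it be complemented in its bidual?}
\end{quote}

Our main result replaces the size of $X^{**}$ by the density of $X$ and makes no algebraic assumption on the group. We write CH for the Continuum Hypothesis.

\begin{thA}
Let $X\neq\{0\}$ be a Banach space, let $G$ be a group with $|G|\geqslant\dens X$, and suppose that there is an $X$-valued invariant $\lambda$-mean on $G$.
\begin{enumerate}
\item If $\lambda=1$, then $X$ is $1$-complemented in $X^{**}$.
\item If $|G|\geqslant\cc$, or if CH holds, then $X$ is $\lambda^2$-complemented in $X^{**}$.
\item $X$ is $\lambda$-complemented in $X^{**}$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|G|\geqslant\min\{2^{\dens X},\dens X^{**}\}$;
\item $X$ is separable and CH holds;
\item the axiom of constructibility holds.
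\end{enumerate}
\end{enumerate}
\end{thA}

Since $|X|\geqslant\max\{\dens X,\cc\}$, clause (ii) gives, in ZFC, the following characterisation: \emph{a Banach space $X$ is complemented in $X^{**}$ if and only if there is an $X$-valued invariant mean on the additive group of $X$.} For separable $X$ there is no loss in the constant, by (iii)(a).

The question above has a positive answer for means of norm one by (i), and for all means under CH by (iii)(b). Theorem~\ref{small} gives a positive answer in ZFC for spaces with the Radon--Nikod\'ym property and for Asplund spaces. We have not been able to remove CH in general. What remains open is stated at the end of the paper.

The algebraic structure of $G$ is disposed of by the next result. A \emph{$\lambda$-limit} along a directed set $I$ is a linear map $L\colon\ell_\infty(I,X)\to X$ such that
\[
L(x\one_I)=x,\qquad \|Lf\|\leqslant\lambda\limsup_{i\in I}\|f(i)\|\qquad(x\in X,\ f\in\ell_\infty(I,X)).
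\]

\begin{thB}
For a Banach space $X$, an infinite cardinal $\kappa$ and $\lambda\geqslant1$, the following are equivalent:
\begin{enumerate}
\item some group of cardinality $\kappa$ carries an $X$-valued invariant $\lambda$-mean;
\item $X$ has a $\lambda$-limit along every directed set of cardinality at most $\kappa$;
\item every amenable semigroup of cardinality at most $\kappa$ carries an $X$-valued invariant $\lambda$-mean.
\end{enumerate}
\end{thB}

\begin{remark}
Let $S$ be an infinite subsemigroup of a group, and let $G$ be the subgroup it generates, so that $|G|=|S|$. If $M$ is an invariant $\lambda$-mean on $S$, then $f\mapsto M(f|_S)$ is invariant under translations by elements of $S$, and hence is an invariant $\lambda$-mean on $G$. Thus Theorem A applies to all commutative cancellative semigroups, including $\N$. In particular, (iii)(a) contains the results of \cite{GK} and \cite{Lu} quoted above.
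\end{remark}

The space of countably supported bounded functions on an uncountable set shows that countable groups do not suffice for all Banach spaces (see \cite{Ka,GK}). That space has density at least $\cc$. The following ZFC result shows that the bound in Theorem A cannot be lowered at any uncountable density.

\begin{thC}
For all infinite cardinals $\kappa<\delta$ there is a Banach space $X$ with $\dens X=\delta$ which is not complemented in $X^{**}$, although every amenable semigroup of cardinality at most $\kappa$ carries an $X$-valued invariant $1$-mean.
\end{thC}

\section{Auxiliary facts}

We write $\K$ for the scalar field, and $\K_0$ for $\mathbb Q$ in the real case and $\mathbb Q+i\mathbb Q$ in the complex case. The family $[\Gamma]^{<\omega}$ of finite subsets of $\Gamma$ is directed by inclusion. An ultrafilter on a directed set is always assumed to contain all tails. An operator \emph{fixes} a set if it fixes each of its points.

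A $\lambda$-limit can be applied to nets that are only eventually bounded, by changing them outside a tail. It remains linear, obeys the same estimate, and assigns to each norm-convergent net its limit. We abbreviate clause (ii) of Theorem B by saying that $X$ \emph{has $(\kappa,\lambda)$-limits}.

We begin with groups. Call $N\subseteq G$ \emph{thin} if it has infinitely many pairwise disjoint right translates. The first lemma uses the argument of \cite[Lemma 2.1]{GK}.

\begin{lemma}\label{thin}
Let $M$ be an $X$-valued invariant mean on a group $G$. If $f\in\ell_\infty(G,X)$ is supported on a finite union of thin sets, then $Mf=0$.
\end{lemma}

\begin{proof}
By linearity we may suppose that $f$ is supported on one thin set. For every $n$ it then has $n$ disjointly supported right translates. Applying $M$ to their sum gives $n\|Mf\|\leqslant\|M\|\|f\|$.
\end{proof}

The normal form in the next proof is a known device in the combinatorics of infinite groups; see, for example, Protasov and Slobodianiuk \cite{PS}.

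\begin{lemma}\label{support}
For every group $G$ of infinite cardinality $\kappa$ there is a map $s\colon G\to[\kappa]^{<\omega}$ such that $N_\alpha=\{g\in G\colon\alpha\notin s(g)\}$ is thin for each $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Enumerate $G=\{g_\alpha\colon\alpha<\kappa\}$ without repetitions. If $\kappa=\aleph_0$, put $s(g_n)=\{0,\dots,n-1\}$. Each $N_\alpha$ is then finite, hence thin.

Let $\kappa$ be uncountable. We define an increasing chain of subgroups $(G_\alpha)_{\alpha\leqslant\kappa}$ with $|G_\alpha|\leqslant|\alpha|+\aleph_0$, starting from $G_0=\{e\}$ and taking unions at limit ordinals. For $\alpha<\kappa$ the subgroup $G_\alpha$ has infinite index, because $|G_\alpha|<\kappa$. Let $G_{\alpha+1}$ be generated by $G_\alpha$, $g_\alpha$, and a sequence of elements from distinct cosets of $G_\alpha$. Then $G_\kappa=G$ and each index $[G_{\alpha+1}:G_\alpha]$ is infinite. Choose a set $T_\alpha\ni e$ of representatives of the left cosets of $G_\alpha$ in $G_{\alpha+1}$.

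If $g\ne e$, then $g\in G_{\alpha+1}\setminus G_\alpha$ for a unique $\alpha$, and $g=tg'$ for unique $t\in T_\alpha\setminus\{e\}$ and $g'\in G_\alpha$. Decreasing sequences of ordinals are finite, so every $g\in G$ has a unique expression
\[
g=t_1\cdots t_n,\qquad n\geqslant0,\quad t_k\in T_{\alpha_k}\setminus\{e\},\quad\alpha_1>\dots>\alpha_n.
\]
Put $s(g)=\{\alpha_1,\dots,\alpha_n\}$.

Fix $\alpha$ and let $U=\{u\in G\colon s(u)\subseteq(\alpha,\kappa)\}$. Every element of $G$ is uniquely of the form $uh$ with $u\in U$ and $h\in G_{\alpha+1}$, and $\alpha\notin s(uh)$ exactly when $h\in G_\alpha$. Hence $N_\alpha=UG_\alpha$. The sets $N_\alpha h$ are therefore pairwise disjoint when $h$ runs through representatives of the infinitely many right cosets of $G_\alpha$ in $G_{\alpha+1}$.
\end{proof}

We turn to Banach spaces. We use the principle of local reflexivity \cite{LR} in the following form.

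\begin{theorem}\label{plr}
For every finite-dimensional subspace $F\subseteq X^{**}$ and every $\varepsilon>0$ there is an operator $T\colon F\to X$ which fixes $F\cap X$ and satisfies $\|T\|\leqslant1+\varepsilon$.
\end{theorem}

The next lemma is the way in which this principle enters the earlier papers \cite{BD,Ka,GK,Lu}.

\begin{lemma}\label{partial}
Suppose that $X$ has $(\kappa,\lambda)$-limits, and let $W\subseteq X^{**}$ be a subspace with $\dens W\leqslant\kappa$. Then there is an operator $P\colon W\to X$ which fixes $W\cap X$ and satisfies $\|P\|\leqslant\lambda$.
\end{lemma}

\begin{proof}
Choose a dense set $A\subseteq W$ with $|A|\leqslant\kappa$ such that $A\cap X$ is dense in $W\cap X$. Let $L$ be a $\lambda$-limit along $I=[A]^{<\omega}\times\N$. For $i=(F,n)$, let $T_i\colon\spn F\to X$ be given by Theorem~\ref{plr} with $\varepsilon=2^{-n}$. For $w\in\spn A$ the net $(T_iw)$ is defined on a tail of $I$, and we put $Pw=L((T_iw)_i)$. Then $P$ is linear, has norm at most $\lambda$ and fixes $A\cap X$. Extend it to $W$ by continuity.
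\end{proof}

We shall not need to handle all of $X^{**}$ at once, since it can be compressed through a small dual space. This is a variant of results of Heinrich and Mankiewicz \cite{HM} and Sims and Yost \cite{SY}. We include a proof.

\begin{lemma}\label{compress}
Let $\kappa$ be infinite and let $E\subseteq X$ satisfy $|E|\leqslant\kappa$. There are a closed subspace $Y\subseteq X^*$ with $\dens Y\leqslant\kappa$ and a linear contraction $j\colon Y^*\to X^{**}$ such that $jq$ fixes $E$, where $q\colon X^{**}\to Y^*$ is the restriction map. In particular, the range of the contraction $jq$ has cardinality at most $2^\kappa$.
\end{lemma}

\begin{proof}
Consider finite systems of inequalities of the two forms
\begin{equation}\label{dualcond}
\|a_1v_1+\dots+a_nv_n\|<r,\qquad|\langle v_k,x\rangle-a|<r
\end{equation}
in unknowns $v_1,v_2,\ldots\in X^*$, where $a,a_k\in\K_0$, $r\in\mathbb Q$ and $x\in E$. There are at most $\kappa$ such systems. Choose a solution of each solvable one, and let $Y$ be the closed span of all the chosen functionals.

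Let $I$ be the set of finite collections of true inequalities \eqref{dualcond} between particular elements of $X^*$, directed by inclusion. For $i\in I$, treat the functionals occurring in $i$ as unknowns and solve the resulting system in $Y$. Let $\varphi_i\colon X^*\to Y$ send each of these functionals to its value in the solution, and all others to $0$. For $v,w\in X^*$, $a,b\in\K_0$ and $x\in E$ we have
\begin{gather*}
\limsup_i\|\varphi_i(v)\|\leqslant\|v\|,\qquad\langle\varphi_i(v),x\rangle\to\langle v,x\rangle,\\
\|\varphi_i(av+bw)-a\varphi_i(v)-b\varphi_i(w)\|\to0.
\end{gather*}
Take an ultrafilter $\U$ on $I$ and put $\langle jz,v\rangle=\lim_\U\langle z,\varphi_i(v)\rangle$ for $z\in Y^*$ and $v\in X^*$. This expression is $\K_0$-linear in $v$ and bounded by $\|z\|\|v\|$, so $jz\in X^{**}$. The map $j$ is a linear contraction, and $jqx=x$ for $x\in E$. Finally, $|Y^*|\leqslant\cc^\kappa=2^\kappa$.
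\end{proof}

We need similar terminology in the bidual. Let $W\subseteq X^{**}$ be a subspace and let $D\subseteq W\cap X$. A \emph{condition over $D$} is an inequality
\[
\|d+a_1v_1+\dots+a_nv_n\|<r\qquad(d\in D\cup\{0\},\ a_k\in\K_0,\ r\in\mathbb Q)
\]
in unknowns $v_1,\dots,v_n$. There are at most $|D|+\aleph_0$ finite systems of such conditions. Since the inequalities are strict, Theorem~\ref{plr} shows that a finite system which is solvable in $X^{**}$ is solvable in $X$.

An \emph{approximation of $W$ over $D$} is a net of maps $\varphi_i\colon W\to X$, not necessarily linear, with the following property: if a condition over $D$ is satisfied by $(w_1,\dots,w_n)\in W^n$, then it is eventually satisfied by $(\varphi_i(w_1),\dots,\varphi_i(w_n))$. As in the last proof, any rule for solving in $X$ the finite systems solvable in $W$ produces an approximation. It is indexed by the finite collections of true conditions between elements of $W$. We call this the \emph{approximation associated with the rule}.

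\begin{lemma}\label{linear}
Let $(\varphi_i)_{i\in I}$ be an approximation of $W$ over $D$.
\begin{enumerate}
\item If $\U$ is an ultrafilter on $I$, then $w\mapsto w^*\text{-}\lim_\U\varphi_i(w)$ is a linear contraction $W\to X^{**}$ fixing $D$.
\item If $L$ is a $\lambda$-limit along $I$, then $w\mapsto L((\varphi_i(w))_i)$ is a linear operator $W\to X$ of norm at most $\lambda$ fixing $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w,w'\in W$, $a,b\in\K_0$ and $d\in D$ we have $\limsup_i\|\varphi_i(w)\|\leqslant\|w\|$, $\varphi_i(d)\to d$, and $\varphi_i(aw+bw')-a\varphi_i(w)-b\varphi_i(w')\to0$ in norm. So both maps are $\K_0$-linear, fix $D$ and obey the stated bounds. Being continuous, they are linear.
\end{proof}

The last lemma gains one cardinal over Lemma~\ref{partial}. For $\kappa=\aleph_0$ its proof is the classical saturation argument for reduced powers \cite{JO}.

\begin{lemma}\label{successor}
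Let $\kappa$ be infinite, and suppose that either $\kappa=\aleph_0$ or the axiom of constructibility holds. Let $X$ have $(\kappa,\lambda)$-limits, let $W\subseteq X^{**}$ be a subspace with $|W|\leqslant\kappa^+$, and let $D\subseteq W\cap X$ satisfy $|D|\leqslant\kappa$. Then some operator $W\to X$ of norm at most $\lambda$ fixes $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{linear}(ii), it suffices to find an approximation of $W$ over $D$ indexed by a directed set of cardinality $\kappa$.

Let $\kappa=\aleph_0$. By a \emph{formula} $\theta(v_1,\dots,v_k)$ we mean the assertion that a given finite system of conditions over $D$, in the unknowns $v_1,\dots,v_k,u_1,\dots,u_l$, can be solved for $u_1,\dots,u_l$. There are countably many formulas, and they are closed under conjunction and existential quantification. Enumerate $W$ without repetitions as $(w_\alpha)$, in order type at most $\omega_1$. We construct sequences $f_\alpha\colon\N\to X$ recursively so that:
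\begin{itemize}
\item[$(*)$] if $\theta(w_{\alpha_1},\dots,w_{\alpha_k})$ holds in $X^{**}$, then $\theta(f_{\alpha_1}(n),\dots,f_{\alpha_k}(n))$ holds in $X$ for all sufficiently large $n$.
\end{itemize}
For $k=0$ this is local reflexivity. At stage $\alpha$, list as $\theta_0,\theta_1,\dots$ the countably many formulas in one free variable $v$, with parameters among the $w_\beta$ for $\beta<\alpha$, which $v=w_\alpha$ satisfies in $X^{**}$. Apply $(*)$ to $\exists v\,(\theta_0\wedge\dots\wedge\theta_m)$. We obtain $n_0<n_1<\cdots$ such that, for $n\geqslant n_m$, some $v\in X$ satisfies $\theta_0,\dots,\theta_m$ in $X$ when each $w_\beta$ is replaced by $f_\beta(n)$. Let $f_\alpha(n)$ be such a $v$ when $n_m\leqslant n<n_{m+1}$, and let it be $0$ when $n<n_0$. This preserves $(*)$, and $\varphi_n(w_\alpha)=f_\alpha(n)$ is the required approximation.

For general $\kappa$ we use the following theorem of Kennedy and Shelah \cite[Theorem 1 and the remark after Corollary 2]{KS}. Assume the transfer principle $\langle\aleph_0,\aleph_1\rangle\to\langle\kappa,\kappa^+\rangle$. Let $\mathcal A$ and $\mathcal B$ be structures in a relational language of cardinality at most $\kappa$, with $|\mathcal A|\leqslant\kappa^+$. Suppose that every existentially quantified finite conjunction of atomic formulas which is true in $\mathcal A$ is true in $\mathcal B$. Then, for each regular filter $\mathcal F$ on a set of cardinality $\kappa$, there is a homomorphism from $\mathcal A$ to the reduced power of $\mathcal B$ modulo $\mathcal F$.

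By theorems of Chang and Jensen, recalled in \cite{KS}, constructibility implies the transfer principle for every $\kappa$. Take $\mathcal A=W$ and $\mathcal B=X$, with one relation for each condition over $D$. The hypothesis on these structures holds by local reflexivity. Let $\mathcal F$ be the filter of tails on $[\kappa]^{<\omega}$. It is regular, since each $F$ lies in only finitely many of the $\kappa$ tails $\{F'\colon\alpha\in F'\}$. Choosing representatives for the values of the homomorphism gives the approximation.
\end{proof}

\section{Proofs of the main results}

We prove Theorem B first, as both of the other theorems depend on it.

\begin{proof}[Proof of Theorem B]
(i) $\Rightarrow$ (ii). Let $M$ be an invariant $\lambda$-mean on a group $G$ of cardinality $\kappa$, and take $s$ and $N_\alpha$ from Lemma~\ref{support}. Let $I$ be a directed set and $\pi\colon\kappa\to I$ a surjection. For $g\in G$ choose an upper bound $u(g)\in I$ of the finite set $\pi(s(g))$, and put
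\[
Lf=M(f\circ u)\qquad(f\in\ell_\infty(I,X)).
\]
This map is linear and $L(x\one_I)=x$. Given $i_0=\pi(\alpha)\in I$, we have $u(g)\geqslant i_0$ for all $g\notin N_\alpha$. By Lemma~\ref{thin} we may replace $f\circ u$ by $0$ on $N_\alpha$ without changing its mean. Hence $\|Lf\|\leqslant\lambda\sup_{i\geqslant i_0}\|f(i)\|$, and $L$ is a $\lambda$-limit.

(ii) $\Rightarrow$ (iii). Let $S$ be amenable with $|S|\leqslant\kappa$, and let $I=[S]^{<\omega}\times\N$. By Day's theorem \cite{Day}, for each $i=(F,n)\in I$ there is a finitely supported probability measure $\mu_i$ on $S$ with
\[
\|\delta_s*\mu_i-\mu_i\|_1+\|\mu_i*\delta_s-\mu_i\|_1<2^{-n}\qquad(s\in F).
\]
Take a $\lambda$-limit $L$ along $I$ and put $Mf=L\big((\int f\,d\mu_i)_i\big)$. Then $\|M\|\leqslant\lambda$ and $M(x\one_S)=x$. The nets $\int({}_sf-f)\,d\mu_i$ and $\int(f_s-f)\,d\mu_i$ tend to $0$ in norm, so $M$ is invariant.

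(iii) $\Rightarrow$ (i). Take any Abelian group of cardinality $\kappa$.
\end{proof}

The proof of clause (i) of Theorem A borrows the minimal-seminorm argument used to construct injective envelopes (see Hamana \cite{Ha}). The statement has an algebraic precedent in the theorem of Mycielski and Ryll-Nardzewski \cite{MR} that the equational compactness of an algebra can be tested on systems no larger than the algebra and its language.

\begin{proof}[Proof of Theorem A]
Put $\kappa=|G|$. By Theorem B, $X$ has $(\kappa,\lambda)$-limits. Fix a dense set $D\subseteq X$ with $|D|=\dens X\leqslant\kappa$.

\smallskip
(i) Let $\mathcal S$ be the semigroup of linear contractions $X^{**}\to X^{**}$ that fix $X$. We \emph{claim} that for every $z\in X^{**}$ there is $R\in\mathcal S$ with $Rz\in X$.

Consider the finite systems of conditions over $D$, in unknowns $v_0,\dots,v_n$, which have a solution in $X^{**}$ with $v_0=z$. There are at most $\kappa$ of them. Choose such a solution for each, and let $W$ be the closed span of $X$, $z$ and all the chosen vectors. Since $\dens W\leqslant\kappa$, Lemma~\ref{partial} gives a contraction $P\colon W\to X$ fixing $X$. Put $x=Pz$. As $P$ is a contraction fixing $D$, it maps solutions to solutions. Thus each of our systems has a solution in $X$ with $v_0=x$.

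Use these solutions, always letting $v_0$ stand for $z$, as the rule for an approximation $(\varphi_i)$ of $X^{**}$ over $D$. Then $\varphi_i(z)=x$ eventually. Lemma~\ref{linear}(i) gives a contraction $R$ which fixes $D$, hence $X$, and satisfies $Rz=x$. The claim is proved.

The set $\mathcal S$ is compact in the topology of pointwise weak* convergence. Write $T'\preccurlyeq T$ if $\|T'w\|\leqslant\|Tw\|$ for all $w\in X^{**}$. The norm is weak* lower semicontinuous, so each of the non-empty sets $\{T'\in\mathcal S\colon T'\preccurlyeq T\}$ is closed. Consequently every chain in $\mathcal S$ has a lower bound, and Zorn's lemma provides a minimal element $T$. For $R\in\mathcal S$ we have $RT\in\mathcal S$ and $RT\preccurlyeq T$, so minimality gives
\[
\|RTw\|=\|Tw\|\qquad(R\in\mathcal S,\ w\in X^{**}).
\]
Given $w\in X^{**}$, use the claim to find $R\in\mathcal S$ with $x:=RTw\in X$. Then
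\[
\|Tw-x\|=\|T(w-x)\|=\|RT(w-x)\|=0.
\]
So $T$ takes values in $X$, and it is a projection of norm one onto $X$.

\smallskip
(ii) For each finite $F\subseteq D$, Lemma~\ref{compress}, applied with the cardinal $\aleph_0$, gives a contraction $Q_F$ on $X^{**}$ which fixes $F$ and whose range $W_F$ has cardinality at most $\cc$. There is an operator $P_F\colon W_F\to X$ of norm at most $\lambda$ fixing $F$. This follows from Lemma~\ref{partial} if $\kappa\geqslant\cc$, and from the countable case of Lemma~\ref{successor} if CH holds. Let $L$ be a $\lambda$-limit along $[D]^{<\omega}$ and put
\[
Pz=L\big((P_FQ_Fz)_F\big)\qquad(z\in X^{**}).
\]
Then $P\colon X^{**}\to X$ is linear and $\|P\|\leqslant\lambda^2$. For $d\in D$ the net $(P_FQ_Fd)_F$ is eventually equal to $d$. Hence $P$ fixes $D$, and therefore $X$.

\smallskip
(iii) If $\kappa\geqslant\dens X^{**}$, apply Lemma~\ref{partial} to $W=X^{**}$. In the other cases put $\delta=\dens X$. Lemma~\ref{compress} with $E=D$ gives a contraction $Q$ on $X^{**}$ which fixes $X$ and whose range $W$ has cardinality at most $2^\delta$. It suffices to find $P\colon W\to X$ of norm at most $\lambda$ fixing $D$, for then $PQ$ is the desired projection. If $\kappa\geqslant2^\delta$, Lemma~\ref{partial} provides $P$. In cases (b) and (c) we have $2^\delta=\delta^+$ and $X$ has $(\delta,\lambda)$-limits, so Lemma~\ref{successor} provides $P$.
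\end{proof}

The example for Theorem C is a sum of renormings of $\ell_1(\kappa^+)$. The choice of signs along a branch is modelled on Amir's estimates for projections onto spaces of continuous functions \cite{Am}.

\begin{proof}[Proof of Theorem C]
Put $\theta=\kappa^+$. Let $T$ be the set of finite sequences of elements of $\{-1,1\}\times\theta$, and write $t|j$ for the initial segment of $t\in T$ of length $j$. Give $T$ the discrete topology and $[0,\theta]$ the order topology, and let $\Omega=T\times[0,\theta]$. This space is locally compact and scattered, so $C_0(\Omega)^*=\ell_1(\Omega)$. Denote the point masses by $e_{s,\beta}$.

For $t=((\sigma_j,\beta_j))_{j<k}\in T$ and $m\in\ell_1(\Omega)$, put
\[
h_t(m)=\sum_{j<k}\sigma_j\,m\big(\{t|j\}\times(\beta_j,\theta]\big).
\]
The sets appearing here are pairwise disjoint, compact and open. Hence $h_t$ is weak* continuous and $|h_t(m)|\leqslant\|m\|_1$. For $n\geqslant1$,
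\[
\|m\|_{(n)}=\max\Big\{\frac{\|m\|_1}{3n},\ \sup_{t\in T}|h_t(m)|\Big\}
\]
is therefore an equivalent, weak* lower semicontinuous norm on $\ell_1(\Omega)$. Let $X_n$ be the subspace $\ell_1(T\times[0,\theta))$ with this norm. Its density is $\theta$.

\smallskip
\emph{Limits in $X_n$.} Let $I$ be a directed set with $|I|\leqslant\kappa$, let $\U$ be an ultrafilter on $I$, and let $f\in\ell_\infty(I,X_n)$. Since $\theta$ is regular, there is $\gamma<\theta$ such that all $f(i)$ are supported on the closed set $T\times[0,\gamma]$. Their weak* limit $L_nf$ along $\U$ is supported on the same set. Thus $L_nf\in X_n$, and
\begin{equation}\label{ultra}
\|L_nf\|_{(n)}\leqslant\lim_\U\|f(i)\|_{(n)}.
\end{equation}

\emph{Every projection $P\colon X_n^{**}\to X_n$ has norm at least $n$.} Fix an ultrafilter $\mathcal V$ on the directed set $\theta$. For $s\in T$, let $z_s$ be the limit of $(e_{s,\gamma})_{\gamma<\theta}$ along $\mathcal V$ in the weak* topology of $X_n^{**}$, and put $y_s=Pz_s$.

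We choose $t=((\sigma_j,\beta_j))_{j<n}$ recursively. Once $s_j=t|j$ is known, choose the sign $\sigma_j$ so that
\[
\sigma_j\operatorname{Re}h_{s_j}(y_{s_j})\leqslant0.
\]
Then choose $\beta_j<\theta$, larger than the preceding ordinals, so that $y_{s_j}$ is supported on $T\times[0,\beta_j]$. The terms of index at least $j$ in $h_t(y_{s_j})$ vanish, so $h_t(y_{s_j})=h_{s_j}(y_{s_j})$.

For $\beta_{n-1}<\gamma<\theta$, put
\[
v_\gamma=\sum_{j<n}\sigma_j\big(e_{s_j,\gamma}-e_{s_j,\beta_j+1}+e_{s_j,\beta_j}\big).
\]
Clearly $\|v_\gamma\|_1\leqslant3n$. Let $t'=((\sigma'_j,\beta'_j))_{j<k}\in T$, and let $J$ be the set of $j<\min\{k,n\}$ with $t'|j=s_j$. Then
\[
h_{t'}(v_\gamma)=\sum_{j\in J}\sigma_j\sigma'_j\big(\one_{\{\beta'_j<\gamma\}}-\one_{\{\beta'_j=\beta_j\}}\big).
\]
Each bracket equals $0$ or $1$. If $j\in J$ is not the largest element of $J$, then $\beta'_j=\beta_j$ and the bracket is $0$. Thus $|h_{t'}(v_\gamma)|\leqslant1$, and so $\|v_\gamma\|_{(n)}\leqslant1$. Passing to the limit along $\mathcal V$, we see that
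\[
v=\sum_{j<n}\sigma_j\big(z_{s_j}-e_{s_j,\beta_j+1}+e_{s_j,\beta_j}\big)
\]
lies in the unit ball of $X_n^{**}$. Since $h_t(e_{s_j,\beta_j+1})=\sigma_j$ and $h_t(e_{s_j,\beta_j})=0$,
\[
\operatorname{Re}h_t(Pv)=\sum_{j<n}\sigma_j\operatorname{Re}h_{s_j}(y_{s_j})-n\leqslant-n.
\]
Hence $\|P\|\geqslant n$.

\smallskip
Finally, let $X_0=\ell_2(\delta)$ and let $X$ be the $\ell_2$-sum of $X_0,X_1,\dots$. Its density is $\delta$. Given $I$ and $\U$ as above, let $L_0$ be the weak limit along $\U$ in $X_0$, which also satisfies \eqref{ultra}. Apply $L_n$ in the $n$th coordinate. Squaring \eqref{ultra} and summing over finitely many coordinates at a time shows that this defines a $1$-limit with values in $X$. By Theorem B, $X$ has the required means. If $X$ were $\lambda$-complemented in $X^{**}$, then every $X_n$ would be $\lambda$-complemented in $X_n^{**}$, which is false for $n>\lambda$.
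\end{proof}

\subsection{Groups of cardinality less than the continuum}

For two large classes of spaces, the extra assumption in Theorem A(ii) can be dropped. No approximation property is needed. The Radon--Nikod\'ym property is used much as in Grothendieck's proof that the approximation property of a separable dual space is metric (see \cite[Chapter VIII]{DU}). The convexity argument for Asplund spaces follows an idea from Kalton's work on approximable spaces \cite{Kal}.

\begin{theorem}\label{small}
Let $X\ne\{0\}$ admit an invariant $\lambda$-mean on a group of cardinality at least $\dens X$.
\begin{enumerate}
\item If $X$ has the Radon--Nikod\'ym property, then it is $\lambda^2$-complemented in $X^{**}$.
\item If every separable subspace of $X$ has a separable dual, then $X$ is $\lambda$-complemented in $X^{**}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $C=\lambda$ in case (i) and $C=1$ in case (ii). It suffices to find, for each finite $E\subseteq B_X$ and each $\varepsilon>0$, a map $\psi\colon B_{X^{**}}\to CB_X$ such that
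\begin{equation}\label{affine}
\|\psi(az+bw)-a\psi(z)-b\psi(w)\|\leqslant\varepsilon,\qquad\|\psi(x)-x\|\leqslant\varepsilon
\end{equation}
whenever $z,w\in B_{X^{**}}$, $|a|+|b|\leqslant1$ and $x\in E$. Indeed, let $D$ be dense in $B_X$ with $|D|=\dens X$, and index such maps by $(E,n)\in[D]^{<\omega}\times\N$, with $\varepsilon=2^{-n}$. Apply pointwise a $\lambda$-limit given by Theorem B. The result is a map $B_{X^{**}}\to\lambda CB_X$ which preserves absolutely convex combinations and fixes $D$. It extends to a linear projection of norm at most $\lambda C$.

In each case we shall use a separable Banach space $Y$ and a contraction $q\colon X^{**}\to Y^*$. Let $K=B_{Y^*}$ with its compact metrisable weak* topology, and put
\[
\Delta=\{(z,w,a,b)\in K^2\times\K^2\colon|a|+|b|\leqslant1\}.
\]
Define $\pi_1,\pi_2,\pi_3\colon\Delta\to K$ by $z$, $w$ and $az+bw$, respectively. For $\varphi\colon K\to X$, define $\partial\varphi\colon\Delta\to X$ by $\partial\varphi=\varphi\circ\pi_3-a\,\varphi\circ\pi_1-b\,\varphi\circ\pi_2$, and put
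\[
d_\varphi=\|\partial\varphi(\cdot)\|+\sum_{x\in E}\|\varphi(qx)-x\|.
\]
Let $\mathcal C$ be the convex set of weak*-to-norm continuous maps $K\to CB_X$. If some $\varphi\in\mathcal C$ satisfies $\max d_\varphi<\varepsilon$, then $\psi=\varphi\circ q$ satisfies \eqref{affine}.

\smallskip
(i) Take $Y$, $q$ and $j$ from Lemma~\ref{compress} for the set $E$, with $Y$ separable, and suppose that there is no such $\varphi$. The set of $u\in C(\Delta,\mathbb R)$ which dominate $d_\varphi$ for some $\varphi\in\mathcal C$ is convex. It is disjoint from the open convex set $\{u\colon\max u<\varepsilon\}$. Separating these sets gives a Borel probability measure $\nu$ on $\Delta$ such that
\begin{equation}\label{minimax}
\int d_\varphi\,d\nu\geqslant\varepsilon\qquad(\varphi\in\mathcal C).
\end{equation}

Put $\mu=\sum_{k=1}^3(\pi_k)_*\nu+\sum_{x\in E}\delta_{qx}$. Define a contraction $S\colon L_1(\mu)\to Y^*$ by the weak* integral $Sf=\int f(z)z\,d\mu(z)$. The range of $jS$ is separable. It contains $E$, because $S$ maps the normalised indicator of the atom $qx$ to $qx$. By Lemma~\ref{partial} there is an operator $P$ from this range to $X$ which fixes $E$ and has norm at most $\lambda$. By the Radon--Nikod\'ym property \cite[Section III.1]{DU}, there is a separably valued Borel map $g\colon K\to\lambda B_X$ with
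\[
PjSf=\int fg\,d\mu\qquad(f\in L_1(\mu)).
\]
In particular, $g(qx)=x$ for $x\in E$.

If $u$ is a bounded Borel function on $\Delta$, then $(\pi_k)_*(u\nu)$ has a bounded density with respect to $\mu$. Applying the last identity to this density gives
\[
Pj\Big(w^*\text{-}\!\int u\,\pi_k\,d\nu\Big)=\int u\,(g\circ\pi_k)\,d\nu\qquad(k=1,2,3).
\]
Since $\pi_3-a\pi_1-b\pi_2=0$, it follows that $\int_A\partial g\,d\nu=0$ for every Borel set $A\subseteq\Delta$. Thus $\partial g=0$ $\nu$-almost everywhere. Now $g$ can be approximated in $L_1(\mu;X)$ by members of $\mathcal C$: approximate it by continuous maps, and compose these with the radial retraction onto $\lambda B_X$. For such approximants $\varphi$, the integral $\int d_\varphi\,d\nu$ tends to $0$. This contradicts \eqref{minimax}.

\smallskip
(ii) For each of the countably many finite systems of conditions over $E$ that are solvable in $X^{**}$, choose a solution in $X$. Let $X_0$ be the closed span of $E$ and these solutions. The associated approximation takes values in $X_0$, so Lemma~\ref{linear}(i) gives a contraction $q\colon X^{**}\to X_0^{**}$ fixing $E$. Take $Y=X_0^*$, which is separable.

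Fix a compatible metric on $K=B_{X_0^{**}}$. For $n\geqslant1$, cover $K$ by finitely many non-empty open sets $U$ of diameter less than $1/n$, and let $(p_U)$ be a subordinate partition of unity. By Goldstine's theorem we can pick $x_U\in U\cap B_{X_0}$. Put $\varphi_n=\sum_Up_U(\cdot)x_U\in\mathcal C$. Then $\varphi_n(z)\to z$ weak* for every $z\in K$.

It follows that the bounded sequence $(\partial\varphi_n)$ in $C(\Delta,X_0)$ is pointwise weakly null. The space $C(\Delta,X_0)$ embeds isometrically in $C(\Delta\times B_{X_0^*})$, where $B_{X_0^*}$ has the weak* topology. So $(\partial\varphi_n)$ is weakly null, by the dominated convergence theorem. Also $\varphi_n(x)-x\to0$ weakly for each $x\in E$. Mazur's theorem, applied in $C(\Delta,X_0)\oplus X_0^E$, gives a convex combination $\varphi$ of the $\varphi_n$ with $\max d_\varphi<\varepsilon$.
\end{proof}

The ideal statement would be that a $\lambda$-mean on any group of cardinality at least $\dens X$ makes $X$ $\lambda$-complemented in $X^{**}$. By Theorem A it is true for $\lambda=1$, and it is true for all $\lambda$ in the constructible universe. In particular it cannot be refuted in ZFC, provided ZFC is consistent. We have not proved it in ZFC for $\lambda>1$. Apart from the gap between $\lambda^2$ and $\lambda$, the only case left undecided is $\dens X\leqslant|G|<\cc$ when CH fails. By Theorem B, the separable instance can be put as follows.

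\begin{quote}
\emph{Is it provable in ZFC that a separable Banach space with an invariant mean on $\mathbb Z$, of norm greater than one, is complemented in its bidual?}
\end{quote}

\end{document}
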